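\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rH}{\widetilde{H}}

\title{Golod and stacked manifolds in the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a Golod triangulation of a closed orientable $d$-manifold with no homology strictly between degrees $k$ and $d-k$ is $k$-stacked if $d>3k$, and also if $d=3k$ and the cup products of classes of degree $k$ vanish. This fails for $(k,d)=(2,5)$. When the manifold is homologically $(k-1)$-connected, we deduce a numerical criterion for Golodness, strong minimality of tight triangulations, and a desuspension of the moment-angle complex.
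\end{abstract}

\section{Introduction}

Fix a field $\F$ and a simplicial complex $K$ on $[m]=\{1,\ldots,m\}$. The complex $K$ is \emph{$\F$-Golod} if the Poincar\'e series of $\F$ over the Stanley--Reisner ring $\F[K]$ attains Serre's upper bound. One would like to recognize this property from the combinatorics of $K$, and to know when it comes from a desuspension of the moment-angle complex $Z_K$. For triangulated 3-manifolds, Iriye and Kishimoto \cite{IK2} answered both questions, using a theorem of Bagchi, Datta and Spreer \cite{BDS}.

\begin{theorem}\label{dim3}
For a triangulation $M$ of a closed connected $\F$-orientable 3-manifold, each of the following implies the others:
\begin{enumerate}
\item $M$ is $\F$-Golod;
\item $M$ is neighborly and stacked;
\item $Z_M$ is a suspension.
\end{enumerate}
\end{theorem}

The proof passes through tightness. Write $K_I$ for the full subcomplex on $I\subset[m]$. A connected complex $K$ is \emph{$\F$-tight} if all maps $H_*(K_I;\F)\to H_*(K;\F)$ are injective. By \cite{IK2,IK3}, Golodness and tightness agree for closed orientable manifolds of every dimension. Tightness is, however, a condition on $2^m$ subcomplexes, and it does not say what the triangulation looks like. The purpose of this paper is to recover conditions (2) and (3) for manifolds with homology in higher degrees.

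As in \cite{IK2}, a complex is \emph{$k$-neighborly} if any $k+1$ vertices span a simplex.

\begin{definition}
A triangulation $M$ of a closed $d$-manifold is \emph{$k$-stacked over $\F$} if $M=\partial W$ for an $\F$-homology $(d+1)$-manifold $W$ whose interior simplices all have dimension at least $d+1-k$.
\end{definition}

Stacked means 1-stacked. Our main theorem is the following.

\begin{theorem}\label{main}
Let $k\ge1$ and $d\ge3k$. Let $M$ be a triangulation of a closed connected $\F$-orientable $d$-manifold with
\[
H_i(M;\F)=0\qquad\text{for }k<i<d-k.
\]
If $d=3k$, assume also that the cup product $H^k(M;\F)\otimes H^k(M;\F)\to H^{2k}(M;\F)$ is trivial. If $M$ is $\F$-Golod, then it is $k$-stacked over $\F$.
\end{theorem}

The filling is explicit: its simplices are the vertex sets all of whose subsets with at most $k+2$ elements belong to $M$. There is no restriction on the Betti numbers in degrees at most $k$. When those below degree $k$ vanish, we get complete characterizations.

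\begin{definition}
Let $k\ge2$ and $d\ge3k$. A closed $d$-manifold $M$ is \emph{$k$-metastable} if $\rH_i(M;\Z)=0$ for $i\ne k,d-k,d$ and the cup product of any two classes in $H^k(M;\Z)$ is zero.
\end{definition}

The last condition is automatic for $d>3k$. Such a manifold is connected and orientable, and its homology is free by Poincar\'e duality. Connected sums of copies of $S^k\times S^{d-k}$ are examples. Let $\beta_k(M)$ denote the rank of $H_k(M;\Z)$. Recall that a triangulation is \emph{strongly minimal} if, in each dimension, no triangulation of the same space has fewer simplices.

\begin{theorem}\label{numerical}
For a triangulation $M$ of a $k$-metastable $d$-manifold with $m$ vertices, the following are equivalent:
\begin{enumerate}
\item $M$ is Golod, or equivalently tight, over some field;
\item $M$ is $k$-neighborly, and $k$-stacked over some field;
\item $\displaystyle\binom{m-d+k-2}{k+1}=\binom{d+2}{k+1}\beta_k(M)$.
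\end{enumerate}
If they hold, then $M$ is $\F_2$-tight and strongly minimal.
\end{theorem}

\begin{theorem}\label{suspension}
For a triangulation $M$ of a $k$-metastable manifold with $m$ vertices, the following are equivalent:
\begin{enumerate}
\item $M$ is Golod over every field;
\item the fat-wedge filtration of $\R Z_M$ is trivial;
\item $Z_M$ is a suspension.
\end{enumerate}
If they hold, then $Z_M$ is homotopy equivalent to a wedge of spheres and one copy of $\Sigma^{m+1}|M|$.
\end{theorem}

We compare these statements with earlier work. K\"uhnel and Lutz \cite{KL} conjectured that tight triangulations are strongly minimal, and Theorem \ref{numerical} proves this for all $k$-metastable manifolds. For $k=1$, Theorem \ref{main} is due to Datta and Murai \cite{DM} when $d\ge4$, and to \cite{BDS} when $d=3$, where no assumption on products is needed.

The closest result for $k\ge2$ is Murai's theorem \cite{M} that a tight combinatorial triangulation of $S^i\times S^j$ with $j>2i$ has $i+2j+4$ vertices. His idea is to control the syzygies of vertex links by an inequality of Herzog and Srinivasan \cite{HS}, and for $d>3k$ our proof of Theorem \ref{main} follows that idea. The additional point here is that equality in that inequality forces a nonzero cup product, which is what reaches $d=3k$. The implications (3) $\Rightarrow$ (2) $\Rightarrow$ (1) of Theorem \ref{numerical} are assembled from \cite{B,KX,MN2,NS1,PP}. Theorem \ref{suspension} extends the desuspension theorem of \cite{IK2}, which treats $k=1$, by a different argument.

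The bound $d\ge3k$ in Theorem \ref{main} cannot be replaced by $d\ge3k-1$; see Section \ref{problems}. We obtain no classification below this bound, and we construct no new tight triangulations.

Section \ref{tightness} recalls what we need about tightness. Section \ref{products} relates products in a vertex link to cup products. Section \ref{filling} studies the filling and proves Theorem \ref{main}. Sections \ref{face} and \ref{polyhedral} prove Theorems \ref{numerical} and \ref{suspension}, and Section \ref{problems} discusses the limits of the method.

\section{Tightness}\label{tightness}

Homology has coefficients in $\F$ unless stated otherwise. We allow $I=\emptyset$, with $K_\emptyset=\{\emptyset\}$ and $\rH_{-1}(K_\emptyset)=\F$. For a vertex $v\notin I$, the complex $K_{I\cup v}$ is the mapping cone of $\lk_K(v)_I\to K_I$. This gives an exact sequence
\begin{equation}\label{link sequence}
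\cdots\to\rH_{i+1}(K_{I\cup v})\xrightarrow{\partial_v}\rH_i(\lk_K(v)_I)\to\rH_i(K_I)\to\rH_i(K_{I\cup v})\to\cdots.
\end{equation}
A \emph{minimal non-face} of $K$ is a set $\tau$ such that $K_\tau$ is the boundary $\partial\Delta(\tau)$ of the simplex on $\tau$.

\begin{lemma}\label{basic}
Let $K$ be $\F$-tight, and suppose $\rH_j(K)=0$ for some $j\ge0$. Then $K$ has no minimal non-face with $j+2$ elements. If $j\ge1$, then also $\rH_{j-1}(\lk_K(v)_I)=0$ for all $v$ and all $I\not\ni v$.
\end{lemma}

\begin{proof}
A minimal non-face $\tau$ with $j+2$ elements has $\rH_j(K_\tau)\ne0$, which tightness forbids. Tightness also makes $\partial_v$ surjective in \eqref{link sequence} and gives $\rH_j(K_{I\cup v})=0$.
\end{proof}

In particular, tight complexes are neighborly. We will use two known theorems. The first combines \cite{IK2} and \cite{IK3}, and the second is due to Bagchi \cite{B}.

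\begin{theorem}\label{Golod tight}
A triangulation of a closed connected $\F$-orientable manifold is $\F$-Golod exactly when it is $\F$-tight. Both properties hold if all products in $\rH^*(Z_M;\F)$ vanish, where $M$ is the triangulation.
\end{theorem}

\begin{theorem}\label{Bagchi}
Let $M$ be a triangulation of a closed $\F$-orientable manifold of dimension at least $2k+2$, where $k\ge 1$. If $M$ is $k$-neighborly and $k$-stacked over $\F$, then it is $\F$-tight.
\end{theorem}

\section{Products in a vertex link}\label{products}

Let $\ell(K)$ be the largest $i$ such that $\rH_i(K_I)\ne0$ for some $I$. By Hochster's formula, $\ell(K)+1$ is the regularity of $\F[K]$ in the standard grading.

\begin{lemma}\label{Leray}
Suppose $\ell(K)\le r$, and let $\rho\in K$. Then $\ell(\lk_K(\rho))\le r$, and the map $\rH_r(\lk_K(\rho)_J)\to\rH_r(K_J)$ is injective for each $J$ disjoint from $\rho$.
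\end{lemma}

\begin{proof}
If $\rho$ is a vertex, both claims follow from \eqref{link sequence}. In general, take links one vertex at a time.
\end{proof}

For a complex $N$ on $I\sqcup J$, let $\iota_{I,J}\colon N\to N_I*N_J$ be the inclusion. These maps induce the product in Koszul homology. The first assertion of the next lemma is a case of the inequality in \cite{HS}, and the second concerns its equality case.

\begin{lemma}\label{equality}
Let $k\ge1$, and let $N$ be a complex on $\sigma\sqcup J$, where $\sigma$ is a minimal non-face with $|\sigma|\le k+1$. Suppose $\ell(N_A)\le k-1$ for all $A\subsetneq\sigma\sqcup J$. Then $\rH_i(N)=0$ for $i\ge2k$, and
\[
(\iota_{\sigma,J})_*\colon\rH_{2k-1}(N)\to\rH_{2k-1}(N_\sigma*N_J)
\]
is injective.
\end{lemma}

\begin{proof}
Let $N^p$ consist of the simplices of $N$ with at most $p$ vertices in $\sigma$. Thus $N^0=N_J$ and $N^k=N$. Sorting simplices by their intersection with $\sigma$, we get
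\begin{equation}\label{layers}
H_i(N^p,N^{p-1})\cong\bigoplus_{\rho\subsetneq\sigma,\ |\rho|=p}\rH_{i-p}(\lk_N(\rho)_J)
\end{equation}
for $p\ge1$. Each $\rho\cup J$ is a proper subset of $\sigma\cup J$, so Lemma \ref{Leray} applies to $N_{\rho\cup J}$ with $r=k-1$. Hence \eqref{layers} vanishes for $i\ge p+k$. By induction on $p$, we have $\rH_i(N^p)=0$ for $i\ge p+k$.

The case $p=k$ is the first assertion. The case $p=k-1$ shows that $\rH_{2k-1}(N)\to H_{2k-1}(N,N^{k-1})$ is injective. Filter $T=N_\sigma*N_J$ in the same way. Under \eqref{layers}, the map
\[
H_{2k-1}(N,N^{k-1})\to H_{2k-1}(T,T^{k-1})
\]
is the direct sum of the maps $\rH_{k-1}(\lk_N(\rho)_J)\to\rH_{k-1}(N_J)$, which are injective by Lemma \ref{Leray}. So $\rH_{2k-1}(N)\to H_{2k-1}(T,T^{k-1})$ is injective. This map factors through $(\iota_{\sigma,J})_*$, which proves the second assertion.
\end{proof}

Next we turn a product in a vertex link into a cup product. Let $L$ be a complex on $I\sqcup\{v\}\sqcup J$ with $I,J\ne\emptyset$, and put $N=\lk_L(v)$. For $\alpha\in H^k(L,L_I)$, let $\alpha_v$ be its image in
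\[
H^k(L_{I\cup v},L_I)\cong\rH^{k-1}(N_I).
\]
Define $\beta_v\in\rH^{k-1}(N_J)$ similarly for $\beta\in H^k(L,L_J)$.

\begin{lemma}\label{cup}
For $z\in H_{2k}(L)$, the images of $\alpha$ and $\beta$ in $H^k(L)$ satisfy
\[
\langle\alpha\smile\beta,z\rangle=\pm\langle\alpha_v\otimes\beta_v,(\iota_{I,J})_*\partial_vz\rangle.
\]
\end{lemma}

\begin{proof}
Order the vertices so that $I<v<J$. Represent $\alpha$ and $\beta$ by simplicial cocycles $a$ and $b$ vanishing on $L_I$ and $L_J$, respectively. For a simplex $x_0<\cdots<x_{2k}$,
\[
(a\smile b)[x_0,\ldots,x_{2k}]=a[x_0,\ldots,x_k]\,b[x_k,\ldots,x_{2k}].
\]
The first factor is zero if $x_k\in I$, and the second is zero if $x_k\in J$. So only simplices $\rho\cup v\cup\rho'$ with $\rho\subset I$, $\rho'\subset J$ and $|\rho|=|\rho'|=k$ contribute, each with the value $a[\rho,v]\,b[v,\rho']$. The cocycles $\rho\mapsto a[\rho,v]$ and $\rho'\mapsto b[v,\rho']$ represent $\pm\alpha_v$ and $\pm\beta_v$. The coefficient of $[\rho,v,\rho']$ in a cycle representing $z$ is $(-1)^k$ times that of $[\rho,\rho']$ in the corresponding cycle representing $\partial_vz$. Summing over $\rho$ and $\rho'$ gives the formula.
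\end{proof}

\section{The complex $K\langle k\rangle$}\label{filling}

For a complex $K$ on $[m]$, define
\[
K\langle k\rangle=\{\sigma\subset[m]\mid\text{every }\rho\subset\sigma\text{ with }|\rho|\le k+2\text{ belongs to }K\}.
\]
Its minimal non-faces are the minimal non-faces of $K$ with at most $k+2$ elements. This construction is standard in the study of stackedness \cite{MN1,MN2}. The following proposition does not require $K$ to be a manifold.

\begin{proposition}\label{gap}
Let $K$ be $\F$-tight and $k\ge1$. Suppose that $H_i(K)=0$ for $k<i<2k$ and that the cup product $H^k(K)\otimes H^k(K)\to H^{2k}(K)$ is trivial. Then $\ell(K\langle k\rangle)\le k$, and $\ell(\lk_{K\langle k\rangle}(v))\le k-1$ for every vertex $v$.
\end{proposition}

\begin{proof}
Put $L=K\langle k\rangle$. By Lemma \ref{basic}, $K$ has no minimal non-face $\tau$ with $k+2<|\tau|<2k+2$. So $K$ and $L$ have the same $2k$-skeleton, and $H_i(K_I)\to H_i(L_I)$ is bijective for $i<2k$ and surjective for $i=2k$. Together with the tightness of $K$, this gives:
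\begin{enumerate}
\item[(a)] $H_i(L_I)\to H_i(L_{I'})$ is injective for $i\le k$ and $I\subset I'$;
\item[(b)] $H_i(L_I)=0$ for $k<i<2k$;
\item[(c)] the cup product $H^k(L_I)\otimes H^k(L_I)\to H^{2k}(L_I)$ is trivial.
\end{enumerate}
For (c), note that $H^k(K)\to H^k(K_I)$ is surjective and $H^{2k}(L_I)\to H^{2k}(K_I)$ is injective. By (a) and \eqref{link sequence}, for $v\notin A$ we have
\begin{equation}\label{drop}
\ell(L_{A\cup v})\le k\quad\Longrightarrow\quad\ell(\lk_L(v)_A)\le k-1.
\end{equation}
Thus it suffices to prove $\ell(L)\le k$.

Suppose not. Choose a minimal set $V$ such that $H_q(L_V)$ contains a class $z\ne0$ for some $q>k$. Then $q\ge2k$ by (b). Since $L_V$ is not a simplex, it has a minimal non-face $\tau$, and $2\le|\tau|\le k+2$. Pick $v\in\tau$ and put
\[
\sigma=\tau-v,\qquad J=V-\tau,\qquad N=\lk_{L_V}(v).
\]
Then $\sigma$ is a minimal non-face of $N$. By \eqref{drop} and the minimality of $V$, the complex $N$ satisfies the hypotheses of Lemma \ref{equality}.

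As $H_q(L_{V-v})=0$, the class $\partial_vz\in\rH_{q-1}(N)$ is nonzero. Lemma \ref{equality} therefore gives $q=2k$ and $(\iota_{\sigma,J})_*\partial_vz\ne0$. Neither $N_\sigma$ nor $N_J$ has reduced homology above degree $k-1$, so
\[
\rH_{2k-1}(N_\sigma*N_J)\cong\rH_{k-1}(N_\sigma)\otimes\rH_{k-1}(N_J).
\]
Hence $J\ne\emptyset$, and there are $a\in\rH^{k-1}(N_\sigma)$ and $b\in\rH^{k-1}(N_J)$ with
\[
\langle a\otimes b,(\iota_{\sigma,J})_*\partial_vz\rangle\ne0.
\]

By (a), we have $H_k(L_B,L_A)=H_k(L_B)/H_k(L_A)$ for $A\subset B$, and so $H_k(L_{A\cup v},L_A)\to H_k(L_V,L_A)$ is injective for $A\subset V-v$. Dually, taking $A=\sigma$ and $A=J$, we find $\alpha\in H^k(L_V,L_\sigma)$ and $\beta\in H^k(L_V,L_J)$ with $\alpha_v=a$ and $\beta_v=b$. Lemma \ref{cup} now gives $\langle\alpha\smile\beta,z\rangle\ne0$, contradicting (c).
\end{proof}

We next show that a bound on $\ell$ is enough to recognize a homology ball. Identifying a ball through its canonical module is an idea taken from Murai and Nevo \cite{MN1}; see also \cite{M}. For the formulas of Hochster and the criterion of Reisner, we refer to \cite[Chapter 5]{BH}.

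\begin{lemma}\label{ball}
Let $k\ge 1$ and $d\ge2k+1$. Let $S\subset B$ be complexes on $[n]$ with the same $k$-skeleton, where $S$ is an $\F$-homology $(d-1)$-sphere. Suppose that $\ell(B)\le k-1$ and that $\rH_{j-1}(S_I)=0$ for all $I$ and $k<j<d-k$. Then $B$ is pure of dimension $d$. Moreover, $\lk_B(\rho)$ is acyclic for $\rho\in S$, and has the homology of $S^{d-|\rho|}$ for $\rho\in B-S$.
\end{lemma}

\begin{proof}
Give $R=\F[x_1,\ldots,x_n]$ its $\Z^n$-grading, with each $x_i$ of total degree 1, and let $\omega_R=R(-1,\ldots,-1)$. Let $G$ be the minimal free resolution of $\F[S]$ over $R$. It has length $c=n-d$. We say that a basis element of $G_i$ of total degree $i+j$ has \emph{weight} $j$. By Hochster's formula and the hypothesis on $S$, every weight is at most $k$ or at least $d-k$.

Let $P_i\subset G_i$ be the submodule generated by the elements of total degree at most $i+k$. It is spanned by the basis elements of weight at most $k$, and $P$ is a subcomplex because $G$ is minimal.

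We claim that $P$ resolves $\F[B]$. Let $Q$ be the kernel of $\F[B]\to\F[S]$. It is zero in total degrees below $k+2$, so $\Tor_i^R(Q,\F)$ is zero in total degrees below $i+k+2$. Hence
\[
\Tor_i^R(\F[B],\F)_{i+j}\to\Tor_i^R(\F[S],\F)_{i+j}
\]
is bijective for $j\le k$. Its source is zero for $j>k$, since $\ell(B)\le k-1$. So a comparison map from the minimal resolution of $\F[B]$ to $G$ lands in $P$, and is an isomorphism onto $P$ by Nakayama's lemma. This proves the claim. It follows that $G/P$ has homology $Q$ in homological degree 1, and no other homology.

Since $S$ is a homology sphere, $\F[S]$ is Gorenstein and is its own $\Z^n$-graded canonical module. So there is an isomorphism of complexes
\[
G\cong G^\vee,\qquad G^\vee_i=\Hom_R(G_{c-i},\omega_R).
\]
Dualizing replaces weight $j$ by $d-j$. Because of the gap in the weights, this isomorphism carries $P$ onto $(G/P)^\vee$, and so it induces $G/P\cong P^\vee$. Therefore
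\[
\Ext_R^e(\F[B],\omega_R)\cong
\begin{cases}
Q&e=c-1,\\
0&e\ne c-1.
\end{cases}
\]
Thus $\F[B]$ is Cohen--Macaulay of dimension $d+1$ with canonical module $Q$. By Reisner's criterion, $B$ is pure of dimension $d$, and $\lk_B(\rho)$ has reduced homology only in degree $d-|\rho|$. By local duality and Hochster's formula for local cohomology, the dimension of that homology is the dimension of $Q$ in the squarefree degree $\rho$. This is 0 for $\rho\in S$ and 1 for $\rho\in B-S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{Golod tight}, $M$ is $\F$-tight. Proposition \ref{gap} applies to $M$, because $2k\le d-k$, and $H^{2k}(M)=0$ when $d>3k$. Put $W=M\langle k\rangle$.

For a vertex $v$, let $S=\lk_M(v)$ and $B=\lk_W(v)$. These complexes on $[m]-v$ have the same $k$-skeleton. Proposition \ref{gap} gives $\ell(B)\le k-1$, and Lemma \ref{basic} gives $\rH_{j-1}(S_I)=0$ for $k<j<d-k$. So Lemma \ref{ball} applies at every vertex. It shows that $W$ is an $\F$-homology $(d+1)$-manifold with boundary $M$.

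An interior simplex of $W$ contains a minimal non-face of $M$ with more than $k+2$ elements. By Lemma \ref{basic}, this non-face has at least $d-k+2$ elements. So the simplex has dimension at least $d+1-k$.
\end{proof}

\section{Face numbers}\label{face}

Let $N$ be any triangulation of a $k$-metastable $d$-manifold, and note that $d\ge2k+2$. Let $h_j(N)$ be its $h$-numbers, put $g_j(N)=h_j(N)-h_{j-1}(N)$, and set
\[
\tilde g_j(N)=g_j(N)-(-1)^{j-k-1}\binom{d+2}{j}\beta_k(N)\qquad\text{for }k<j\le\tfrac{d+1}{2}.
\]
These are the $\tilde g$-numbers of \cite{MN2} in our situation, and they do not depend on the field.

Let $\mathbb K$ be an infinite field of characteristic 2. Let $A$ be the quotient of the standard graded ring $\mathbb K[N]$ by a generic linear system of parameters, and let $w$ be a generic linear form. The vertex links of $N$ have the Lefschetz property over $\mathbb K$ by \cite{PP,KX}. So we may use the following known results.
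\begin{enumerate}
\item[(F1)] We have $\dim A_j=h_j(N)$ for $j\le k+1$ \cite{Sc}.
\item[(F2)] Multiplication $w\colon A_j\to A_{j+1}$ is injective for $j<k$. Indeed, $A$ has a Gorenstein quotient of socle degree $d+1$ which agrees with $A$ in degrees at most $k$ \cite{NS2}, and $w\colon A_{d-j}\to A_{d-j+1}$ is surjective \cite{Sw}.
\item[(F3)] All $\tilde g_j(N)$ are nonnegative. If $\tilde g_{k+1}(N)=0$, then $N$ is $k$-stacked over $\mathbb K$ (\cite{NS1} and \cite[Section 5]{MN2}).
\item[(F4)] If $N$ is $k$-stacked over some field, then $\tilde g_j(N)=0$ for all $k<j\le(d+1)/2$ \cite[Sections 3 and 5]{MN2}.
\end{enumerate}

Put $a_j=\dim(A/wA)_j$. By (F1)--(F3),
\begin{equation}\label{Hilbert}
a_j=g_j(N)\quad(j\le k),\qquad a_{k+1}\ge g_{k+1}(N)\ge\binom{d+2}{k+1}\beta_k(N).
\end{equation}
Macaulay's theorem on Hilbert functions gives, for each integer $e\ge0$,
\begin{equation}\label{Macaulay}
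a_{k+1}\ge\binom{e+k}{k+1}\quad\Longrightarrow\quad a_j\ge\binom{e+j-1}{j}\quad(1\le j\le k+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{numerical}]
Put $e=m-d-2=g_1(M)$. The numbers $g_1,\ldots,g_{k+1}$ and the face numbers $f_0,\ldots,f_k$ determine each other. Explicitly, $M$ is $k$-neighborly if and only if
\begin{equation}\label{neighborly}
g_j(M)=\binom{e+j-1}{j}\qquad(1\le j\le k+1).
\end{equation}

Lemma \ref{basic} and Theorem \ref{main} show that (1) implies (2). If (2) holds, then $\tilde g_{k+1}(M)=0$ by (F4), and this is (3) by \eqref{neighborly}.

Assume (3), and take $N=M$. Since $a_1=e$, we have $a_j\le\binom{e+j-1}{j}$ for all $j\ge1$. Then (3) forces equality throughout \eqref{Hilbert}. So $\tilde g_{k+1}(M)=0$, and \eqref{Macaulay} gives \eqref{neighborly}. By (F3) and Theorem \ref{Bagchi}, $M$ is tight over $\mathbb K$, hence over $\F_2$. This proves (1).

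Finally, assume these conditions, and let $N$ be any triangulation of $|M|$. By (3), \eqref{Hilbert}, \eqref{Macaulay} and \eqref{neighborly}, we have $g_j(N)\ge g_j(M)$ for $j\le k$. By (F3) and (F4), the same holds for $k<j\le(d+1)/2$. By Klee's Dehn--Sommerville relations \cite{K}, each $f_i$ is a linear combination of these $g_j$, plus a term depending only on $i$, $d$ and the Euler characteristic. The coefficients are the same as for spheres, and in particular are nonnegative. Hence $f_i(N)\ge f_i(M)$ for all $i$.
\end{proof}

\section{Polyhedral product}\label{polyhedral}

For $K$ on $[m]$, the real moment-angle complex $\R Z_K$ consists of the points $x\in[-1,1]^m$ such that $\{i\mid-1<x_i<1\}\in K$. Let $\R Z_K^p$ be the subspace where at least $m-p$ coordinates equal $-1$. These subspaces form the \emph{fat-wedge filtration}. We need the following facts from \cite{IK1}; see also \cite[Section 5]{IK2}.
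\begin{enumerate}
\item[(P1)] The space $\R Z_K^p$ is obtained from $\R Z_K^{p-1}$ by attaching cones along maps $\varphi_{K_I}\colon|K_I|\to\R Z_{K_I}^{p-1}$, one for each $I$ with $|I|=p$ \cite[Theorem 3.1]{IK1}. The map $\varphi_{K_I}$ is the restriction of the standard embedding of the barycentric subdivision of $\Delta(I)$ in the cube. So it is natural for inclusions of complexes with the same vertices.
\item[(P2)] For $\emptyset\ne J\subsetneq[m]$, projecting and then collapsing gives a natural map
\[
\pi_J\colon\R Z_K^{m-1}\to\R Z_{K_J}\to\R Z_{K_J}/\R Z_{K_J}^{|J|-1}=|\Sigma K_J|.
\]
If $\varphi_{K_I}$ is null-homotopic for all $\emptyset\ne I\subsetneq[m]$, then so is $\pi_J\circ\varphi_K$ \cite[Lemma 10.1]{IK1}.
\item[(P3)] The filtration is called \emph{trivial} if all $\varphi_{K_I}$ are null-homotopic. In this case $Z_K\simeq\bigvee_{\emptyset\ne I\subset[m]}\Sigma^{|I|+1}|K_I|$ \cite[Theorem 1.2]{IK1}.
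\end{enumerate}
The maps $\pi_J$ with $|J|=p$ identify $\R Z_K^p/\R Z_K^{p-1}$ with $\bigvee_{|J|=p}|\Sigma K_J|$. By induction on $p$, they give an isomorphism
\begin{equation}\label{splitting}
\rH_*(\R Z_K^{m-1};\Z)\xrightarrow{\cong}\bigoplus_{\emptyset\ne J\subsetneq[m]}\rH_*(|\Sigma K_J|;\Z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{suspension}]
By (P3), (2) implies (3). By Theorem \ref{Golod tight}, (3) implies (1). Assume (1), so that $M$ is tight over every field, and put $W=M\langle k\rangle$ and $d=\dim M$.

We first describe the full subcomplexes. By Lemma \ref{basic}, $M$ and $W$ are $k$-neighborly. So for $J\ne\emptyset$, both $M_J$ and $W_J$ are $(k-1)$-connected, and in particular simply connected. By Proposition \ref{gap}, $W_J$ has reduced homology only in degree $k$, over every field. Hence it is homotopy equivalent to a wedge of $k$-spheres, possibly a point. The map $H_k(M_J;\Z)\to H_k(W_J;\Z)$ is bijective, because the $(k+1)$-skeleta agree.

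For $J\ne[m]$, tightness shows that $M_J$ has reduced homology only in degrees $k$ and $d-k$, over every field. Since $d-k\ge k+2$, its integral homology is free and lies in these degrees. So $|\Sigma M_J|$ is homotopy equivalent to a complex with one 0-cell whose other cells have dimensions $k+1$ and $d-k+1$. Collapsing the lower cells gives a map
\[
q_J\colon|\Sigma M_J|\to B_J
\]
to a wedge of $(d-k+1)$-spheres, which is an isomorphism on $H_{d-k+1}(-;\Z)$.

We show that $\varphi_{M_I}$ is null-homotopic by induction on $|I|$. The case $|I|=1$ is clear. Put $X=\R Z_{M_I}^{|I|-1}$ and $Y=\R Z_{W_I}^{|I|-1}$. By (P1), these spaces are built from a point by attaching cones on connected complexes, so they are simply connected. By \eqref{splitting}, the reduced homology of $Y$ is free and lies in degree $k+1$. Thus $Y$ is $k$-connected. Consider
\[
\Phi\colon X\to Y\times\prod_{\emptyset\ne J\subsetneq I}B_J,
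\]
whose components are the inclusion and the maps $q_J\circ\pi_J$. In the homology of the target, a cross product of two reduced classes has degree at least
\[
\min\{(k+1)+(d-k+1),\ 2(d-k+1)\}=d+2.
\]
By \eqref{splitting} and its naturality, $\Phi$ is therefore an isomorphism on integral homology in degrees at most $d+1$. Both spaces are simply connected, so $\Phi$ is $(d+1)$-connected. Since $\dim M_I\le d$, it is enough to show that each component of $\Phi\circ\varphi_{M_I}$ is null-homotopic.

By (P1), the component in $Y$ factors through $\varphi_{W_I}\colon|W_I|\to Y$. This is a map from a wedge of $k$-spheres to a $k$-connected space, so it is null-homotopic. The component in $B_J$ is null-homotopic by (P2) and the induction hypothesis. This proves (2).

For the last assertion, let $\emptyset\ne J\subsetneq[m]$. Adding the inclusion $|\Sigma M_J|\to|\Sigma W_J|$ and $q_J$ by the suspension comultiplication gives a map $|\Sigma M_J|\to|\Sigma W_J|\vee B_J$. It is a homology isomorphism of simply connected spaces, so $|\Sigma M_J|$ is a wedge of spheres up to homotopy. Now apply (P3).
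\end{proof}

\section{Further problems}\label{problems}

The census \cite{KL} contains a 2-neighborly $\F_2$-tight triangulation of the 5-manifold $SU(3)/SO(3)$ with 13 vertices. For $k=2$ and $\F=\F_2$, it satisfies the hypotheses of Theorem \ref{main} on homology and cup products, but $d=3k-1$. It has $g_3=\binom83=56$, whereas a 2-stacked triangulation with the same $\F_2$-Betti numbers has $g_3=\binom73=35$ by \cite{MN2}. So Theorem \ref{main} fails one dimension below our range. This example has 2-torsion in its homology, which suggests the following question.

\begin{problem}
Let $2k+1\le d<3k$. Is every tight triangulation of a connected sum of arbitrarily many copies of $S^k\times S^{d-k}$ necessarily $k$-stacked?
\end{problem}

By Theorem \ref{numerical}, a $k$-metastable $d$-manifold has no tight triangulation unless $\binom{d+2}{k+1}\beta_k$ is a binomial coefficient $\binom{n}{k+1}$. For fixed $k$ and $d$, this excludes all values of $\beta_k$ outside a set of density zero. Our methods say nothing about the remaining values.

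\begin{problem}
Fix $k\ge2$ and $d\ge3k$. Are there infinitely many $k$-neighborly $k$-stacked triangulations of closed $d$-manifolds?
\end{problem}

\end{document}
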